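\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathbb H}
\newcommand{\Area}{\operatorname{Area}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\p}{\partial}
\newcommand{\ka}{\kappa}

\begin{document}

\title[Minimality near Schoen-Wolfson singularities]{Minimality of Hamiltonian stationary Lagrangian surfaces near Schoen-Wolfson singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

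\begin{abstract}
We study whether a singular Hamiltonian stationary Lagrangian surface in $\C^2$ minimizes area among Lagrangian discs. We first prove that it does so in a neighborhood of every Schoen-Wolfson singularity of Maslov index $\pm1$. Then we prove that it never does so near a simple branch point at which the differential of the phase is nonzero. These results answer a question of Gaia-Li-Orriols: the surfaces constructed by Gaia-Orriols-Rivi\`ere are always minimizing near their vertices, but they need not be globally minimizing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\omega$ be the standard symplectic form of $\C^2$, and let $\Omega=dz_1\wedge dz_2$. An oriented Lagrangian surface $L\subset\C^2$ has a \emph{phase} $\theta$, determined modulo $2\pi$ by
$$\Omega\big|_L=e^{i\theta}\,\mathrm{vol}_L .$$
The surface is \emph{Hamiltonian stationary Lagrangian} (HSL) if its area is critical under Hamiltonian deformations. By Oh \cite{Oh}, this happens exactly when $\theta$ is harmonic on $L$.

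Schoen-Wolfson \cite{SW} minimized area among Lagrangian maps into symplectic 4-manifolds. Their minimizers are smooth branched immersions outside a finite set, and at each point of this set there is a stable HSL tangent cone. Up to isometries, these cones are the cones $C_{p,p+1}$, $p\ge1$, parametrized conformally by
\begin{equation}\label{cone}
u^{(p)}(re^{i\phi})=r^{\ka_p}\left(\sqrt{p+1}\,e^{ip\phi},\ \sqrt p\,e^{-i(p+1)\phi}\right),\qquad \ka_p=\sqrt{p(p+1)} .
\end{equation}
Such singularities can occur even for minimizers in K3 surfaces, see Wolfson \cite{W} and Micallef-Wolfson \cite{MW}. Pigati-Rivi\`ere \cite{PR} extended the regularity theory to stationary surfaces.

Gaia-Orriols-Rivi\`ere \cite{GOR} constructed HSL discs with finitely many prescribed singularities of this kind. They fix a harmonic phase with poles of index $\pm1$ and then solve a linear equation for the map. Very recently, Gaia-Li-Orriols \cite{GLO} proved that every cone $C_{p,p+1}$ minimizes area among Lagrangian discs, which had been open since \cite{SW}. In \S1.2 of \cite{GLO}, they asked whether the surfaces of \cite{GOR} are minimizing as well, at least near a vertex. In this paper, we answer both the local and the global form of this question.

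We use the following class of maps, which contains those of \cite{GOR}.

\begin{definition}\label{def}
A \emph{conformal HSL map} on a domain $U\subset\C$ is a nonconstant map $u=(u_1,u_2)\in H^1_{\rm loc}(U,\C^2)$ satisfying
\begin{equation}\label{dirac}
d\bar u_2=e^{-i\theta}*du_1,
\end{equation}
where $\theta$ is harmonic, with values in $\R/2\pi\Z$, outside a finite set. A point $z_0$ is a \emph{vertex} if $\theta\pm\arg(z-z_0)$ extends harmonically across $z_0$ for one choice of sign. We call $u$ \emph{minimizing} in a disc $D\subset\subset U$ if
$$\Area(u;D)\le\Area(w;D)$$
for every $w\in H^1(D,\C^2)$ with $w^*\omega=0$ a.e. and $w=u$ on $\p D$.
\end{definition}

Equation \eqref{dirac} says that $u$ is weakly conformal and Lagrangian with phase $\theta$ (compare H\'elein-Romon \cite{HR}). At a vertex, $u$ is asymptotic to one of the cones \eqref{cone}, and every $p\ge1$ occurs (see \S2). Our main result is as follows (proved in \S4).

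\begin{theorem}\label{main}
Every conformal HSL map is minimizing in a neighborhood of each of its vertices.
\end{theorem}

\begin{remark}
The competitors in Theorem \ref{main} need not be close to $u$ in any sense. Applied to $u^{(p)}$, the theorem recovers the main result of \cite{GLO} by scaling; we do not use that result. As in \S3 of \cite{GLO}, one may also allow reparametrizations of degree one on $\p D$, by attaching an annulus of zero area. We do not consider competitors of positive genus.
\end{remark}

For minimal hypersurfaces, Hardt-Simon \cite{HS} proved local minimality near an isolated singularity whose tangent cone is strictly minimizing and strictly stable. Their method relies on codimension one. Calibrations are also unavailable here, because the multiple covers of $C_{p,p+1}$ are unstable (see \cite{SW,GLO}). The minimality of the cone is not enough by itself, since one needs a gap that dominates the higher order terms of $u$.

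The other singularities that the theory of \cite{SW} allows are branch points. We show in \S5 that these can behave in the opposite way.

\begin{theorem}\label{branch}
Let $u$ be a conformal HSL map whose phase is smooth near $z_0$. If
$$du(z_0)=0,\qquad D^2u(z_0)\ne0,\qquad d\theta(z_0)\ne0,$$
then $u$ is not minimizing in any neighborhood of $z_0$.
\end{theorem}

For restrictions on the branch points of unconstrained area minimizers, we refer to Micallef-White \cite{MWh}. Theorem \ref{branch} shows that Theorem \ref{main} cannot be made global, even in the simplest case of the construction in \cite{GOR}.

\begin{corollary}\label{global}
For every $p\ge1$, there is a conformal HSL map on $\C$ with phase given by $e^{-i\theta}=iz/|z|$, which is an immersion on $\C\setminus\{0\}$, has tangent cone $C_{p,p+1}$ at its only vertex, and is not minimizing in $\{|z|<2\}$.
\end{corollary}

We now describe the proof of Theorem \ref{main}. On Lagrangian maps, the Dirichlet energy does not change if one adds the Jacobian weighted by an arbitrary function. The natural weight is the harmonic conjugate of the phase, and the resulting quadratic form appears in \cite{GOR}. Two further ideas are taken from \cite{GLO}: to use as a weight the average of $p$ Green's functions adapted to the competitor, and to regard a competitor as a modification of a larger surface at a small scale.

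We place the $p$ poles at the zeros of a Faber polynomial $P$ of the uniformizing map of the competitor. The main estimate, Proposition \ref{gap}, gives an energy gap $c\,\sigma^{2\ka_p}$, where $\sigma^p$ is the largest modulus of a critical value of $P$ and $c$ depends only on $p$. We prove it by a duality argument in the spirit of the $L^2$ method for $\bar\p$ (see \cite{H}). The higher order terms of $u$ contribute only $O(\sigma^{2\ka_p+1})$, so the gap absorbs them. The remaining error arises at the outer boundary, and it is absorbed because $p+1>\ka_p$.

\section{Preliminary}

\subsection{Conformal HSL maps}\

Let
$$\Hh=\left\{\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix}:\ a,b\in\C\right\},$$
so that $\Hh\setminus\{0\}=\R_+\cdot SU(2)$. In oriented conformal coordinates, \eqref{dirac} means that the matrix with columns $\p_1u,\p_2u$ belongs to $e^{i\theta/2}\Hh$. Hence the solutions with a given phase form a left $\Hh$-module. They are real analytic wherever $\theta$ is smooth, by ellipticity. A unitary transformation of $\C^2$ adds a constant to $\theta$, and $u\mapsto\bar u$ changes the sign of $\theta$. These operations, as well as translations and homotheties, preserve the minimizing property.

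Let $u$ have a vertex at $0$. After replacing $u$ by $\bar u$ if necessary, we have $e^{-i\theta}=ie^{i(\arg z+\Im h)}$ for a holomorphic function $h$. We take a multiple of $ze^{h}$ as a new coordinate, again denoted by $z=e^{t+i\phi}$. Then we may assume that $u$ is defined near $\{|z|\le1\}$ and that $e^{-i\theta}=ie^{i\phi}$. Now \eqref{dirac} reads
\begin{equation}\label{cyl}
\p_\phi\bar u_2=ie^{i\phi}\p_tu_1,\qquad \p_t\bar u_2=-ie^{i\phi}\p_\phi u_1 .
\end{equation}

Write $u_1=\sum a_n(t)e^{in\phi}$ and $\bar u_2=\sum b_n(t)e^{i(n+1)\phi}$. Then
$$a_n'=(n+1)b_n,\qquad b_n'=na_n,\qquad a_n''=n(n+1)a_n .$$
Since the energy is finite, the indices $n=0,-1$ contribute only a constant, and the other coefficients decay as $t\to-\infty$. Grouping $n=m$ with $n=-m-1$ gives
$$u=u(0)+\sum_{m\ge1}M_mu^{(m)},\qquad M_m\in\Hh .$$
Let $p$ be the first index with $M_p\ne0$. We normalize $u(0)=0$ and $M_p=I$, and we put
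$$q=p+1,\qquad \ka=\sqrt{pq},\qquad u=u^0+u^1,\qquad u^0=u^{(p)} .$$
The remainder $u^1$ contains only frequencies $\nu\ge p+1$ and $\nu\le-p-2$. The $M_m$ decay rapidly and $\ka_{p+1}>\ka+1$, so
\begin{equation}\label{rem}
|u^1|+|\p_tu^1|+|\p_\phi u^1|\le Ce^{(\ka+1)t}\qquad\text{for } t\le0 .
\end{equation}
Both $u^0$ and $u^1$ are annihilated by the operator
$$\mathcal L=\p_t^2+\p_\phi^2+i\p_\phi .$$

\subsection{Univalent and quasiconformal maps}\

We need two classical facts. The first is Koebe's bound (see Chapter 1 of \cite{P}). If $F(z)=z+O(1/z)$ is holomorphic and injective on $\{|z|>r\}$, then
\begin{equation}\label{koebe}
\C\setminus F(\{|z|>r\})\subset\{|\zeta|\le2r\}\qquad\text{and}\qquad |F(z)|\le2|z| .
\end{equation}

The second is the measurable Riemann mapping theorem (see \cite{AB,AIM}). Every compactly supported measurable $\mu$ with $\|\mu\|_\infty<1$ is the Beltrami coefficient of a quasiconformal map $\Phi:\C\to\C$ with $\Phi(z)=z+O(1/z)$ at infinity. Composition with $\Phi^{\pm1}$ preserves $H^1_{\rm loc}$ and null sets, and the chain rule holds.

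\medskip
\noindent\textbf{Notational conventions.} We write $D_r=\{|z|<r\}$. The letters $c,C$ denote positive constants that may change from line to line. In \S3 they depend only on $p$, and in \S4 they depend only on $u$. In particular, they never depend on the competitor.

\section{The quadratic form associated with a polynomial}

Let $P(\zeta)$ be a monic polynomial of degree $p$, and let $S$ be the finite set of its zeros and critical points. Put
$$t=\frac1p\log|P|,\qquad d\phi=*dt .$$
Off $S$, the function $t+i\phi=\frac1p\log P$ is a local conformal coordinate, and the operators $\p_t,\p_\phi$ are globally defined. In this section, all integrals and $L^2$ norms are taken with respect to $dt\,d\phi$, unless indicated otherwise.

We define $\sigma=e^{t_0}\ge0$ by
$$\sigma^p=\max\{|P(\zeta)|:\ P'(\zeta)=0\},$$
with $\sigma=0$ if $p=1$. Thus $\sigma=0$ if and only if $P=(\zeta-a)^p$. On $\{t>t_0\}$, the branch $g=P^{1/p}=e^{t+i\phi}$ with $g/\zeta\to1$ at infinity is a conformal map onto $\{|g|>\sigma\}$. We use $g$ to regard functions on $\{|g|>\sigma\}$ as functions of $\zeta$.

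Let $\tau$ be a regular value of $t$. Each component of $\{t<\tau\}$ is a disc containing some number $k\ge1$ of zeros of $P$, and its boundary has $\phi$-length $2\pi k/p$. By the Riemann-Hurwitz formula, it contains $k-1$ critical points. Hence $k\le p-1$ if $\tau<t_0$.

For a function $w$ with values in $\C$ or $\C^2$, and an interval $I\subset\R$, we define
\begin{equation}\label{Q}
Q_I(w)=\int_I\left(\int_{\{t=\tau\}}\left(|w_t|^2+|w_\phi|^2+\Im(\bar w\cdot w_\phi)\right)d\phi\right)d\tau .
\end{equation}
We write $Q=Q_{(-\infty,0)}$ and $U=\{t<0\}$. Up to a factor $2$, this is the functional $E_G$ of \cite{GOR,GLO} with $G=-t$.

On a level curve of length $2\pi k/p$, expand $w=\sum w_\nu e^{i\nu\phi}$ with $\nu\in\frac pk\Z$. Then
\begin{equation}\label{fourier}
\int\left(|w_\phi|^2+\Im(\bar w\cdot w_\phi)\right)d\phi=\frac{2\pi k}p\sum_\nu\nu(\nu+1)|w_\nu|^2 .
\end{equation}

\begin{lemma}\label{hardy}
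Let $w$ have finite Dirichlet energy on $\{t\in I\}$.
\begin{itemize}
\item[i)] $\int_{\{t\in I\}}|w_t|^2\le Q_I(w)\le2\int_{\{t\in I\}}(|w_t|^2+|w_\phi|^2)$.
\item[ii)] If $I=(-\infty,t_0)$, then on $\{t<t_0\}$ we have
$$\|w_t\|^2+\|w_\phi\|^2\le p\,Q_I(w)\qquad\text{and}\qquad \|w\|\le p\,\|w_\phi+iqw\| .$$
\item[iii)] If $w\in H^1(U,\C^2)$ and $w^*\omega=0$ a.e., then $Q(w)$ equals the Dirichlet integral $\int_U|dw|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Every frequency in \eqref{fourier} satisfies $\nu=0$ or $|\nu|\ge1$. Hence $0\le\nu(\nu+1)\le2\nu^2$, which gives i).

If $k\le p-1$, then nonzero frequencies satisfy $|\nu|\ge p/(p-1)$, and so $\nu(\nu+1)\ge\nu^2/p$. Moreover $p$ does not divide $qk$, so $|\nu+q|\ge1/k$ for all $\nu\in\frac pk\Z$. This gives ii).

Finally, Stokes' theorem gives $\int_{\{t=\tau\}}\Im(\bar w\cdot dw)=2\int_{\{t<\tau\}}w^*\omega$ for a.e. $\tau$, and iii) follows.
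\end{proof}

In particular, $Q$ is a bounded nonnegative Hermitian form on $H^1(U)$, and $Q_I$ increases with $I$. We denote its polarization by $Q(\cdot,\cdot)$. If $v$ is smooth off $S$ and $y\in C_c^\infty(U\setminus S)$, then $Q(v,y)=-\int\mathcal Lv\cdot\bar y$. Since points have zero capacity, such functions $y$ are dense in $H^1_0(U)$.

For the rest of this section we assume $\sigma<1$. The two components of the cone $u^0$ lead to the boundary values $e^{ip\phi}$ and $e^{-iq\phi}$ on $\p U$. The first one is easy to treat.

\begin{lemma}\label{first}
If $w\in H^1(U,\C)$ and $w=e^{ip\phi}$ on $\p U$, then $Q(w)\ge2\pi\ka$.
\end{lemma}

\begin{proof}
The function $V=e^{\ka t+ip\phi}=|P|^{\ka/p-1}P$ is single-valued, belongs to $H^1(U)$, and satisfies $\mathcal LV=0$ off $S$. Hence $Q(w)=Q(V)+Q(w-V)\ge Q(V)$. Every regular level set of $t$ has total length $2\pi$, so $Q(V)=2\pi\int_{-\infty}^02\ka^2e^{2\ka t}dt=2\pi\ka$.
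\end{proof}

The corresponding function $e^{\ka t-iq\phi}$ for the second component is single-valued only on $\{t>t_0\}$. This failure is the source of the gap.

\begin{proposition}\label{gap}
If $w\in H^1(U,\C)$ and $w=e^{-iq\phi}$ on $\p U$, then
$$Q(w)\ge2\pi\ka+c\,\sigma^{2\ka},$$
where $c>0$ depends only on $p$.
\end{proposition}

We prepare for the proof with a density lemma. This is where we use that the domain has genus zero.

\begin{lemma}\label{dense}
The functions $\psi_t+i\psi_\phi-(q-\ka)\psi$, with $\psi\in C_c^\infty(\C\setminus S)$, are dense in $L^2(\C,dt\,d\phi)$.
\end{lemma}

\begin{proof}
Let $F\in L^2$ be orthogonal to all of them. Then $F_t-iF_\phi+(q-\ka)F=0$ on $\C\setminus S$. Hence
$$e^{(q-\ka)t}\bar F\,(dt+i\,d\phi)=h(\zeta)\,d\zeta$$
for a holomorphic function $h$ on $\C\setminus S$, and
$$\int_\C|h|^2|P|^{-2(q-\ka)/p}\,d\mathcal H^2=\|F\|^2<\infty .$$
Since $q-\ka>0$, the function $h$ is locally square integrable on $\C$, so it is entire. Since $q-\ka<1$, convergence of the integral at infinity forces $h=0$.
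\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
If $\sigma=0$, the proof of Lemma \ref{first} applies. So let $\sigma>0$. By approximation, we may assume that $w$ is smooth, vanishes near the zeros of $P$, and equals $e^{\ka t-iq\phi}$ near $\p U$. We extend $w$ to $\C$ by this function.

\emph{Step 1: an identity.} Put
$$s=\frac{p+q}{2\ka}>1,\qquad \Lambda=\frac{q+\ka}{q-\ka},\qquad\text{so that}\qquad \Lambda^2=\frac{s+1}{s-1}.$$
For $\psi\in C_c^\infty(\C\setminus S)$, we set
\begin{align*}
X&=w_t-iw_\phi+(q-\ka)w,& Y&=w_t+iw_\phi-(q+\ka)w,\\
X^*&=\psi_t-i\psi_\phi+(q+\ka)\psi,& Y^*&=\psi_t+i\psi_\phi-(q-\ka)\psi .
\end{align*}
The functions $X$ and $Y$ vanish outside $U$. With $A=w_t-\ka w$ and $B=w_\phi+iqw$, we have $X=A-iB$ and $Y=A+iB$. Using $\ka^2=pq$ and $2s\ka=p+q$, we find
\begin{align*}
\frac{s+1}2|X|^2-\frac{s-1}2|Y|^2&=|A|^2+|B|^2+2s\Im(\bar AB)\\
&=|w_t|^2+|w_\phi|^2+\Im(\bar ww_\phi)+(sq-\ka)\p_t|w|^2+2s\Im(\bar w_tw_\phi).
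\end{align*}
The last two terms, multiplied by $dt\wedge d\phi$, are the differential of
$$(sq-\ka)|w|^2d\phi+s\Im(\bar w\,dw).$$
The integral of this form over $\p U$ is $-2\pi\ka$. Therefore
\begin{equation}\label{primal}
Q(w)-2\pi\ka=\frac{s+1}2\|X\|^2-\frac{s-1}2\|Y\|^2 .
\end{equation}
The same computation for $\psi$, with $(\ka,s)$ replaced by $(-\ka,-s)$, gives
\begin{equation}\label{dual}
Q_\R(\psi)=\frac{s+1}2\|Y^*\|^2-\frac{s-1}2\|X^*\|^2 .
\end{equation}
Moreover,
$$X\overline{X^*}-Y\overline{Y^*}=2i\left(A\,(\p_\phi-iq)\bar\psi-B\,(\p_t+\ka)\bar\psi\right).$$
The right side has integral zero, by integration by parts. Thus $\int X\overline{X^*}=\int Y\overline{Y^*}$. Put
$$E_1=X-\Lambda^{-2}X^*,\qquad E_2=Y-Y^* .$$
Expanding $\|E_1\|^2$ and $\|E_2\|^2$, and using \eqref{primal} and \eqref{dual}, we obtain
\begin{equation}\label{key}
Q(w)-2\pi\ka+\frac{s-1}2\|E_2\|^2=\frac{s+1}2\|E_1\|^2+\Lambda^{-2}Q_\R(\psi).
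\end{equation}
By Lemma \ref{dense}, we can choose $\psi$ with $\|E_2\|$ arbitrarily small. So it suffices to prove that, for every $\psi$,
\begin{equation}\label{claim}
\delta:=\left(\|E_1\|^2+\|E_2\|^2+Q_\R(\psi)\right)^{1/2}\ge c\,\sigma^\ka .
\end{equation}

\emph{Step 2: proof of \eqref{claim}.} Let $v=w-\Lambda^{-1}\psi$. By the definition of $\Lambda$, the terms containing $\psi$ without derivatives cancel, and we get
\begin{align*}
v_t-iv_\phi+(q-\ka)v&=E_1+(\Lambda^{-2}-\Lambda^{-1})(\psi_t-i\psi_\phi),\\
v_t+iv_\phi-(q+\ka)v&=E_2+(1-\Lambda^{-1})(\psi_t+i\psi_\phi).
\end{align*}
Hence both $v_t-\ka v$ and $v_\phi+iqv$ are linear combinations of $E_1,E_2,\psi_t,\psi_\phi$, with constant coefficients depending only on $p$.

On $\{t<t_0\}$, Lemma \ref{hardy} ii) applied to $\psi$ shows that both combinations have $L^2$ norm at most $C\delta$. Its second inequality, applied to $v$, then gives $\|v\|+\|v_t\|\le C\delta$ on $\{t<t_0\}$. Since $v$ vanishes near the zeros of $P$, Stokes' theorem yields
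\begin{equation}\label{trace}
\lim_{\tau\downarrow t_0}\int_{\{t=\tau\}}|v|^2d\phi=\int_{\{t<t_0\}}\p_t|v|^2\le C\delta^2 .
\end{equation}

For $t>t_0$, let $\gamma(t)$ be the Fourier coefficient of $v$ of frequency $-q$. This frequency has the positive weight $pq$ in \eqref{fourier}. So the corresponding coefficients of $\psi_t$ and $\psi_\phi$ are bounded in $L^2(t_0,\infty)$ by $C\delta$, and therefore
$$\|\gamma'-\ka\gamma\|_{L^2(t_0,\infty)}\le C\delta .$$
For large $t$ we have $\gamma(t)=e^{\ka t}$. From \eqref{trace} and the Cauchy-Schwarz inequality,
$$1=e^{-\ka t_0}\gamma(t_0+)+\int_{t_0}^\infty e^{-\ka t}(\gamma'-\ka\gamma)\,dt\le Ce^{-\ka t_0}\delta .$$
This is \eqref{claim}, and the proof is complete.
\end{proof}

\section{Conformal HSL maps: minimality near vertices}

Let $u=u^0+u^1$ be normalized as in \S2.1. Let $Q_*$ denote the form $Q$ for the polynomial $z^p$, so that $Q_*$ is defined on $D_1$. By Lemma \ref{hardy} iii), conformality, and orthogonality of frequencies,
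\begin{equation}\label{Qu}
2\Area(u;D_1)=Q_*(u)=Q_*(u^0)+Q_*(u^1),\qquad Q_*(u^0)=2\pi\ka(p+q).
\end{equation}

We first show that the gap of Proposition \ref{gap} survives the perturbation $u^1$. Fix a smooth function $\chi_1:\R\to[0,1]$ with $\chi_1=0$ on $(-\infty,1]$ and $\chi_1=1$ on $[2,\infty)$. Given $P$, put $\chi=\chi_1(t-t_0)$, with $\chi\equiv1$ if $\sigma=0$. Through the coordinate $g$, we regard $\chi u$, $\chi u^0$ and $\chi u^1$ as functions on $U$, extended by zero.

\begin{lemma}\label{perturb}
There are constants $\sigma_0,c>0$, depending only on $u$, with the following property. If $P$ is monic of degree $p$ and $\sigma\le\sigma_0$, then
$$Q(\chi u+y)\ge Q_*(u)+c\,Q(y)\qquad\text{for every } y\in H^1_0(U,\C^2).$$
\end{lemma}

\begin{proof}
If $\sigma=0$, then $g$ is a global coordinate. Since $\mathcal Lu=0$, we have $Q(u+y)=Q_*(u)+Q(y)$.

Let $0<\sigma<e^{-3}$, and set
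$$\mathcal G(y)=Q(\chi u^0+y)-Q_*(u^0).$$
We apply Lemma \ref{first} to the first component and Proposition \ref{gap} to the second. This gives
\begin{equation}\label{G1}
\mathcal G(y)\ge c\,\sigma^{2\ka}\qquad\text{for every }y\in H^1_0(U,\C^2).
\end{equation}
On the other hand, $\mathcal G(0)\le C\sigma^{2\ka}$, because $\chi=1$ for $t\ge t_0+2$. The parallelogram law and \eqref{G1} imply
\begin{equation}\label{G2}
Q(y)=2\mathcal G(y)+2\mathcal G(0)-4\mathcal G(y/2)\le C\mathcal G(y).
\end{equation}

The functions $\chi u^0$ and $\chi u^1$ have disjoint sets of frequencies, so $Q(\chi u^0,\chi u^1)=0$. With \eqref{Qu}, we get
$$Q(\chi u+y)-Q_*(u)=\mathcal G(y)+\left(Q_*(\chi u^1)-Q_*(u^1)\right)+2\Re Q(\chi u^1,y).$$
By \eqref{rem}, the middle term is bounded in absolute value by $C\sigma^{2\ka+2}$. The function
$$\mathcal L(\chi u^1)=\chi''u^1+2\chi'\p_tu^1$$
is supported in $\{t_0+1\le t\le t_0+2\}$, is bounded by $C\sigma^{\ka+1}$, and does not contain the frequencies $0$ and $-1$. Every other integer frequency has weight at least $2$ in \eqref{fourier}. Hence
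$$|Q(\chi u^1,y)|=\left|\int\mathcal L(\chi u^1)\cdot\bar y\,dt\,d\phi\right|\le C\sigma^{\ka+1}Q(y)^{1/2}.$$
Combining these bounds with \eqref{G1} and \eqref{G2}, we obtain
$$Q(\chi u+y)-Q_*(u)\ge(1-C\sigma)\,\mathcal G(y).$$
For small $\sigma$, the lemma now follows from \eqref{G2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho>0$ be small, depending only on $u$. Let $w\in H^1(D_\rho,\C^2)$ satisfy $w^*\omega=0$ a.e. and $w=u$ on $\p D_\rho$. We extend $w$ by $u$ to $D_1$. It suffices to prove $\Area(w;D_1)\ge\Area(u;D_1)$.

\emph{Step 1: an almost conformal parametrization.} This step is a version of Morrey's $\varepsilon$-conformality lemma \cite{M}. Let $a\ge b$ be the singular values of $dw$. Given $N>1$, put $\ell=\min\{a/b,N\}$, with $\ell=1$ where $a=0$. Note that $\ell=1$ outside $D_\rho$.

Let $\Phi=z+O(1/z)$ be the quasiconformal map of $\C$ whose differential has dilatation $\ell$, with the same principal directions as $dw$. It is conformal outside $\overline{D}_\rho$. The energy density of $w\circ\Phi^{-1}$, pulled back by $\Phi$, is
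$$a^2/\ell+\ell b^2\le2ab+2a^2/N .$$
Given $\varepsilon>0$, we can therefore choose $N$ so that
\begin{equation}\label{morrey}
\int_{\Phi(E)}|d(w\circ\Phi^{-1})|^2\le2\Area(w;E)+\varepsilon\qquad\text{for every measurable }E\subset D_1 .
\end{equation}

\emph{Step 2: the polynomial.} By \eqref{koebe}, the map $\Phi^{-1}(\zeta)=\zeta+O(1/\zeta)$ is holomorphic on $\{|\zeta|>2\rho\}$. There it satisfies $\rho<|\Phi^{-1}(\zeta)|\le2|\zeta|$. Let $P$ be the polynomial part of $(\Phi^{-1})^p$ at infinity, which is the $p$-th Faber polynomial. Then
\begin{equation}\label{faber}
P(\zeta)=\Phi^{-1}(\zeta)^p+O(1/\zeta).
\end{equation}
By Cauchy's estimates, the coefficient of $\zeta^j$ in $P$ is at most $C\rho^{p-j}$. Hence there is $R=R(p)$ such that $\sigma\le R\rho$ and $|P|\le(R\rho)^p$ on $\overline D_{2\rho}$.

On $\{|g|>R\rho\}$, we may thus write $\Phi^{-1}$ as an injective holomorphic function $Z(g)$, with $|Z|>\rho$. By \eqref{faber},
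\begin{equation}\label{eta}
Z(g)=g\,(1+\eta(g)),\qquad \eta(g)=\sum_{m\ge q}\eta_mg^{-m}.
\end{equation}
From \eqref{koebe} and the Schwarz lemma,
\begin{equation}\label{etasmall}
|\eta(g)|\le3\,(R\rho/|g|)^{q}.
\end{equation}
Let $R_1\ge e^2R$ be a constant depending only on $p$, to be fixed in Step 4. We may assume $2R_1\rho\le1/4$. Put
$$\beta^2=\sum_{m\ge q}|\eta_m|^2(2R_1\rho)^{-2m}.$$
The Cauchy-Schwarz inequality gives
\begin{equation}\label{etafar}
|\eta(g)|\le C\rho^q\beta\qquad\text{for }|g|\ge1/2 .
\end{equation}

\emph{Step 3: the comparison map.} Fix a smooth radial function $\chi_0$ with $\chi_0=1$ for $|g|\le1/2$ and $\chi_0=0$ for $|g|\ge3/4$. Put $\hat Z(g)=g(1+\chi_0\eta)$. By \eqref{etasmall}, $\hat Z$ is $C^1$-close to the identity on $\{1/2\le|g|\le1\}$. Hence the map which equals $\Phi^{-1}$ on $\{t\le-\log2\}$ and $\hat Z$ on the rest of $U$ is a homeomorphism from $U$ onto $D_1$. Let $\hat w\in H^1(U,\C^2)$ be the composition of $w$ with this map. It satisfies $\hat w^*\omega=0$ a.e.

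On $\{1/2\le|g|\le1\}$ we have $\hat w=u\circ\hat Z$, and $u$ is conformal with bounded differential on the image. So the Dirichlet integral of $\hat w$ on this annulus exceeds twice its area by at most $C\sup|\p_{\bar g}\hat Z|^2$. By \eqref{etafar}, this excess is at most $C\rho^{2q}\beta^2$. From Lemma \ref{hardy} iii) and \eqref{morrey},
$$Q(\hat w)\le2\Area(w;D_1)+\varepsilon+C\rho^{2q}\beta^2 .$$
The function $y=\hat w-\chi u$ vanishes for $|g|\ge3/4$, and $\sigma\le R\rho\le\sigma_0$. So Lemma \ref{perturb} and \eqref{Qu} give
\begin{equation}\label{almost}
2\Area(w;D_1)-2\Area(u;D_1)\ge c\,Q(y)-C\rho^{2q}\beta^2-\varepsilon .
\end{equation}

\emph{Step 4: absorbing the error.} On the annulus $R_1\rho\le r=|g|\le2R_1\rho$, we have $\chi=1$ and $y=u(g(1+\eta))-u(g)$. Since $u^0_1=\sqrt q\,z^{(\ka+p)/2}\bar z^{(\ka-p)/2}$, it follows from \eqref{rem} that
$$y_1=\sqrt q\,r^\ka e^{ip\phi}\left(\frac{\ka+p}2\,\eta+\frac{\ka-p}2\,\bar\eta\right)+r^\ka\mathcal R,\qquad |\mathcal R|\le\left(C_p|\eta|+Cr\right)|\eta| .$$
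Here $C_p$ depends only on $p$. By \eqref{eta}, the function $e^{ip\phi}\eta$ contains only negative frequencies, while $e^{ip\phi}\bar\eta$ contains only positive ones.

Recall that $\ka>p$. Using \eqref{etasmall}, we first choose $R_1$ large and then $\rho$ small, so that $|\mathcal R|\le\frac14(\ka-p)|\eta|$ on the annulus. On each of its circles, the part of $y_1$ with positive frequencies then has $L^2(d\phi)$ norm at least
$$c\,r^\ka\|\eta\|_{L^2(d\phi)}\ge c\,\rho^\ka\beta .$$
The annulus has width $\log2$ in the variable $t$, so \eqref{fourier} gives $Q(y)\ge c\,\rho^{2\ka}\beta^2$. Inserting this into \eqref{almost}, we get
$$2\Area(w;D_1)-2\Area(u;D_1)\ge\left(c\,\rho^{2\ka}-C\rho^{2q}\right)\beta^2-\varepsilon .$$
Since $q>\ka$, the coefficient of $\beta^2$ is positive for all $\rho$ below a threshold that depends only on $u$. Letting $\varepsilon\to0$ completes the proof.
\end{proof}

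\section{Conformal HSL maps: failure of minimality at branch points}

Near a simple branch point, a Lagrangian surface is close to a 2-valued gradient graph over its tangent plane. To leading order, its area is then governed by the integral of $(\Delta f)^2$, where $f$ is the potential. We first show that moving the branch point decreases this integral at third order.

For $|a|<1$, let $\Sigma_a=\{\zeta:\ |\zeta^2+a|<1\}$. This is a disc, which the map $\xi=\zeta^2+a$ presents as a double cover of $\{|\xi|<1\}$ branched over $a$. In this section, $\nabla$, $D^2$, $\Delta$ and the area element $d\mathcal H^2$ refer to the flat metric $|d\xi|^2$.

For small $a$, the function $z=\zeta(1+a\zeta^{-2})^{1/2}$ satisfies $z^2=\xi$. It identifies the part of $\Sigma_a$ over $\{|\xi|\ge1/4\}$ with the annulus $\mathcal A=\{1/2\le|z|<1\}\subset\Sigma_0$. We put
$$\mathcal E(f)=\int_{\Sigma_a}(\Delta f)^2\,d\mathcal H^2 .$$

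\begin{lemma}\label{linear}
Let $f_0=\Re(\alpha\bar z^2z^3+bz^5)$ on $\Sigma_0$, where $\alpha,b\in\C$ and $\alpha\ne0$. Then there are a small $a$ and a function $\hat f$ on $\Sigma_a$ with the following properties.
\begin{itemize}
\item[i)] $\hat f$ is smooth for $\zeta\ne0$, and $\hat f=f_0$ near $\p\Sigma_a$.
\item[ii)] $\nabla\hat f$ is a Lipschitz function of $\zeta$, and $D^2\hat f\in L^2$.
\item[iii)] $\mathcal E(\hat f)<\mathcal E(f_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\tilde f=\Re(\bar\xi F+H)$, where
$$F=\alpha\left(\zeta^3+\tfrac32a\zeta\right),\qquad H=b\left(\zeta^5+\tfrac52a\zeta^3\right)-\tfrac32\alpha|a|^2\zeta .$$
The terms linear in $\zeta$ cancel, so that
$$\tilde f=\Re\left(\alpha\bar\xi\zeta^3+\tfrac32\alpha a\bar\zeta^2\zeta+b\zeta^5+\tfrac52ab\zeta^3\right).$$
Hence $\nabla\tilde f$ is Lipschitz in $\zeta$, and $|D^2\tilde f|\le C/|\zeta|$ is square integrable.

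On $\mathcal A$, we expand $\zeta=z(1-az^{-2})^{1/2}$ and obtain, in every $C^k$ norm,
\begin{align}
F&=\alpha\left(z^3-\tfrac38a^2z^{-1}-\tfrac18a^3z^{-3}\right)+O(|a|^4),\label{Fexp}\\
H&=bz^5-\left(\tfrac{15}8ba^2+\tfrac32\alpha|a|^2\right)z+d\,z^{-1}+O(|a|^4),\label{Hexp}
\end{align}
where
$$d=\tfrac58ba^3+\tfrac34\alpha a|a|^2 .$$
In particular, $h:=f_0-\tilde f=O(|a|^2)$ on $\mathcal A$. Let $\chi_2$ be a fixed cut-off function that is supported in $\mathcal A$ and equals $1$ near $|z|=1$. We define $\hat f=\tilde f+\chi_2h$. Then i) and ii) hold.

Let $F'=dF/d\xi=\frac32\alpha\left(\zeta+\frac a{2\zeta}\right)$. Then $\Delta\tilde f=4\Re F'$, and so
$$\mathcal E(\tilde f)=8\int_{\Sigma_a}|F'|^2\,d\mathcal H^2+8\Re\int_{\Sigma_a}F'^2\,d\mathcal H^2 .$$
By Stokes' theorem and \eqref{Fexp}, the first integral equals $\frac1{2i}\oint\bar F\,dF=3\pi|\alpha|^2+O(|a|^4)$. For the second, we use
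$$F'^2=\frac94\alpha^2\left(\xi+\frac{a^2}{4(\xi-a)}\right),\qquad \int_{|\xi|<1}\frac{d\mathcal H^2}{\xi-a}=-\pi\bar a .$$
Counting both sheets, we obtain
\begin{equation}\label{E1}
\mathcal E(\tilde f)=\mathcal E(f_0)-9\pi|a|^2\Re(\alpha^2a)+O(|a|^4).
\end{equation}

On $\mathcal A$ we have $\Delta\tilde f=\psi+O(|a|^2)$, where $\psi=\Delta f_0=6\Re(\alpha z)$ is harmonic. With $r=|\xi|$, Green's formula gives
$$\mathcal E(\hat f)-\mathcal E(\tilde f)=2\oint_{\p\Sigma_a}(\psi\,\p_rh-h\,\p_r\psi)\,ds+O(|a|^4).$$
The boundary curve has length $4\pi$. We insert \eqref{Fexp} and \eqref{Hexp} into $h$. The terms $\bar\xi z^{-1}$ and $\bar\xi z^{-3}$ are orthogonal to $\psi$ on circles. The multiple of $z$ has the same homogeneity as $\psi$, so it contributes nothing either. The remaining term of $h$ is $-\Re(d\,z^{-1})$, and it gives
\begin{equation}\label{E2}
\mathcal E(\hat f)-\mathcal E(\tilde f)=24\pi\Re(\alpha d)+O(|a|^4).
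\end{equation}
Adding \eqref{E1} and \eqref{E2}, we arrive at
$$\mathcal E(\hat f)-\mathcal E(f_0)=9\pi|a|^2\Re(\alpha^2a)+15\pi\Re(\alpha ba^3)+O(|a|^4).$$
The cubic term is odd in $a$. It is not identically zero, since $\alpha\ne0$ and its two summands have different frequencies in $\arg a$. So iii) holds for a suitable small $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{branch}]
We may assume $z_0=0$, $u(0)=0$ and $\theta(0)=0$. The quadratic part of $u$ solves \eqref{dirac} with $\theta\equiv0$. It is therefore a nonzero $\Hh$-multiple of $(\Re z^2,\Im z^2)$, and we may assume that it equals this map. Write
$$\theta=6\Re(\alpha z)+O(|z|^2),\qquad \alpha\ne0 .$$

Let $u_\rho(z)=\rho^{-2}u(\rho z)=x_\rho+iy_\rho$, where $x_\rho$ and $y_\rho$ take values in $\R^2$. We identify the target of $x_\rho$ with the $\xi$-plane. As $\rho\to0$, the map $x_\rho$ converges smoothly to $z^2$, and $\rho^{-1}y_\rho$ converges smoothly to a homogeneous cubic polynomial. After composing $u_\rho$ with diffeomorphisms that converge smoothly to the identity, we may assume that $x_\rho=z^2$ on $\mathcal A$.

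Since $u_\rho$ is Lagrangian, we have $\rho^{-1}y_\rho\cdot dx_\rho=df_\rho$ on $D_1$, where $f_\rho(0)=0$. The functions $f_\rho$ converge smoothly to a real homogeneous polynomial $f_0$ of degree five in $z,\bar z$. On $\mathcal A$, we have $u_\rho=\xi+i\rho\nabla f_\rho$, and the phase $\theta_\rho$ of $u_\rho$ is $\operatorname{tr}\arctan(\rho D^2f_\rho)$. Dividing by $\rho$ and passing to the limit gives $\Delta f_0=6\Re(\alpha z)$. Hence $f_0=\Re(\alpha\bar z^2z^3+bz^5)$ for some $b\in\C$.

Let $I_\rho=\int_{D_1}u_\rho^*\Re\Omega$. Since $\rho^{-1}\theta_\rho\to\Delta f_0$ uniformly on $D_1$,
\begin{equation}\label{Au}
\Area(u_\rho;D_1)-I_\rho=\int_{D_1}(1-\cos\theta_\rho)\,d\mathrm{vol}_{u_\rho}=\frac{\rho^2}2\mathcal E(f_0)+o(\rho^2).
\end{equation}

Take $a$ and $\hat f$ from Lemma \ref{linear}, and define on $\Sigma_a$
$$\hat f_\rho=\hat f+\chi_2(f_\rho-f_0),\qquad w_\rho=\xi+i\rho\nabla\hat f_\rho .$$
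Then $w_\rho$ is a Lipschitz Lagrangian map of a disc, and it agrees with $u_\rho$ near the boundary. Since $\Omega$ is exact, $\int w_\rho^*\Re\Omega=I_\rho$. If $\lambda_1,\lambda_2$ are the eigenvalues of $D^2\hat f_\rho$, then
$$\Area(w_\rho)-I_\rho=\int_{\Sigma_a}\left(\sqrt{(1+\rho^2\lambda_1^2)(1+\rho^2\lambda_2^2)}-1+\rho^2\lambda_1\lambda_2\right)d\mathcal H^2 .$$
The integrand lies between $0$ and $\rho^2|D^2\hat f_\rho|^2$. After division by $\rho^2$, it converges a.e. to $\frac12(\Delta\hat f)^2$. By dominated convergence,
$$\Area(w_\rho)-I_\rho=\frac{\rho^2}2\mathcal E(\hat f)+o(\rho^2).$$
Comparing with \eqref{Au}, we get $\Area(w_\rho)<\Area(u_\rho;D_1)$ for all small $\rho$. Scaling back, we obtain competitors of smaller area that agree with $u$ outside arbitrarily small neighborhoods of $0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{global}]
For $M\in\Hh$, the map $u_M=u^{(p)}+Mu^{(p+1)}$ solves \eqref{cyl} on $\C\setminus\{0\}$, and its tangent cone at $0$ is $C_{p,p+1}$. By conformality, a point $z\ne0$ is a branch point of $u_M$ if and only if $\p_tu_M(z)=0$. The group $\Hh\setminus\{0\}$ acts simply transitively on $\C^2\setminus\{0\}$. So for each $z\ne0$ this happens for exactly one value $M=M(z)$. The map $z\mapsto M(z)$ is smooth, and $|M(z)|$ is a positive multiple of $|z|^{\ka_p-\ka_{p+1}}$.

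Let $u=u_{M(1)}$. All its branch points lie on $|z|=1$. At $z=1$ we have $du=0$, $d\theta\ne0$ and
$$\p_t^2u=(\ka_p-\ka_{p+1})\,\p_tu^{(p)}\ne0 .$$
The proof of Theorem \ref{branch} gives a Lagrangian map $w\in H^1(D_{3/2},\C^2)$ that equals $u$ near $\p D_{3/2}$ and satisfies $\Area(w)<\Area(u;D_{3/2})$.

The set $M(\C\setminus\{0\})$ has measure zero in $\Hh\cong\R^4$. So there is a sequence $M_j\to M(1)$ such that each $u_{M_j}$ is an immersion on $\C\setminus\{0\}$. These maps and $u$ are exact on annuli, since they are Lagrangian on the whole plane. By Lemma \ref{glue} in the Appendix, we can join $w$ to $u_{M_j}$ across $\{3/2\le|z|\le2\}$ by a Lagrangian annulus whose area converges to that of $u$ on this annulus. Since $\Area(u_{M_j};D_2)\to\Area(u;D_2)$, the map $u_{M_j}$ is not minimizing in $D_2$ for large $j$.
\end{proof}

\section{Appendix: Joining nearby exact Lagrangian annuli}

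Let $\lambda$ be a primitive of $\omega$ on $\C^2$. We call a Lagrangian map $v$ \emph{exact} if $v^*\lambda$ is an exact form.

\begin{lemma}\label{glue}
Let $v_j$ and $v$ be exact Lagrangian immersions of $\{5/4<|z|<3\}$ into $\C^2$, with $v_j\to v$ smoothly on compact sets. For large $j$, there are Lagrangian immersions $\tilde v_j$ of $\{3/2\le|z|\le2\}$ that equal $v$ near $|z|=3/2$, equal $v_j$ near $|z|=2$, and converge smoothly to $v$.
\end{lemma}

\begin{proof}
By Weinstein's neighborhood theorem \cite{We}, $v$ extends to a local symplectomorphism $\Psi$ from a neighborhood of the zero section in the cotangent bundle of the annulus to $\C^2$. Near $\{3/2\le|z|\le2\}$, we can write $v_j=\Psi\circ\vartheta_j\circ\tau_j$ for large $j$. Here $\tau_j$ are embeddings converging smoothly to the identity, and $\vartheta_j$ are closed 1-forms converging smoothly to zero.

Up to sign, the period of $\vartheta_j$ is the difference between the periods of $v_j^*\lambda$ and $v^*\lambda$, so it vanishes. Thus $\vartheta_j=dh_j$ with $h_j\to0$ smoothly. Let $\chi_3$ be a smooth function that equals $0$ for $|z|\le1.6$ and $1$ for $|z|\ge1.9$. Then
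$$\tilde v_j=\Psi\circ d(\chi_3h_j)\circ\big(\mathrm{id}+\chi_3(\tau_j-\mathrm{id})\big)$$
has the required properties.
\end{proof}

\end{document}
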